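\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Information Design without Information in Queuing Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study private signaling in Vickrey's queuing model on networks with one source and one sink. All capacities and travel times are deterministic and commonly known, so the system operator has nothing to reveal. It can only draw a flow at random and recommend to each flow particle a route that the particle is willing to follow. In static selfish routing, such an operator is known to be powerless.

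We show that for flows over time it can remove almost all of an unbounded price of anarchy. There are networks with $m$ links in which private recommendations achieve a $1-o(1)$ fraction of the optimal throughput and exceed the throughput of the dynamic equilibrium by a factor of $\Omega(m/\log m)$. No network allows a factor above $m+1$. The construction uses queues to create the uncertainty that makes the recommendations persuasive.

We also determine the acyclic graphs on which an uninformed operator is powerless. They are exactly the bundles of parallel paths, possibly preceded by a common path. On every other graph, there are capacities, travel times, and piecewise constant inflow rates for which private recommendations strictly improve the expected makespan and the expected throughput. Three links suffice.
\end{abstract}

\section{Introduction}

Consider a navigation service in a city where nothing unforeseen ever happens. Every driver knows the length and the capacity of every road, as well as the volume of traffic. The service cannot charge tolls or close roads, and drivers ignore any advice that is not in their own interest. Can it still make the traffic flow better?

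We ask this question in the queuing model of Vickrey~\cite{Vickrey}. A continuum of flow particles enters a network at a source and travels to a sink. Each link has a travel time and a capacity, and flow in excess of the capacity waits in a queue. Without intervention, the particles form a \emph{dynamic equilibrium}, in which each of them takes a fastest route.

Griesbach, Klimm, Warode, and Ziemke~\cite{GKWZ} studied information design in this model. Their operator observes random travel times on parallel links and issues a public signal. For a constant number of scenarios they give approximation schemes for the optimal throughput, and they show that full revelation minimizes the makespan. All the influence of their operator comes from knowing the scenario. With a single scenario, every public signal leads to the dynamic equilibrium.

We allow general networks and private signals, but only a single scenario. The operator commits to a probability distribution over flows, draws a flow, and tells each particle only its own route. The scheme is \emph{obedient} if no particle, given its departure time and its recommendation, can lower its expected arrival time by taking another route. Obedient schemes are the correlated equilibria~\cite{Aumann} of the routing game.

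The static theory suggests that nothing can be gained. In Wardrop's model, every correlated equilibrium is a mixture of Wardrop equilibria~\cite{KST}. A similar conclusion is plausible for flows over time: the first particle has nothing to fear and takes a shortest route, so the next particle knows what lies ahead of it, and so on. We show that the conclusion is correct for parallel links and for essentially no other graph.

\paragraph{Our Results and Techniques}
Our main result determines the power of an uninformed operator for the throughput objective up to a logarithmic factor (Theorem~\ref{thm:throughput}). For every $n$, we construct a network with $O(n\log n)$ links in which the dynamic equilibrium has throughput $1$, the optimum is at most $n+1$, and an obedient scheme has expected throughput at least $n-1$. The gain is thus $\Omega(m/\log m)$ on $m$ links, and it is never more than $m+1$. Obedience holds exactly, and it holds for arbitrarily early particles.

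The main building block is a series-parallel network that we call a \emph{gate} (Theorem~\ref{thm:gate}). The operator routes flow through the gate unevenly and hides the pattern behind a random symmetry. Most particles that wait long in one stage do not wait in the next, whereas a particle without a recommendation may wait in both. The difficulty is to obtain this effect while keeping even those particles obedient that are sent into the long queues. Once this is done, repetition makes the disadvantage of uninvited particles exponentially large. A gate that is operated in this way with small probability therefore acts like a toll that only deviating particles pay.

Our second result characterizes the graphs on which private signals are useless (Theorem~\ref{thm:characterization}). On parallel paths, possibly preceded by a common path, every obedient scheme is almost surely a dynamic equilibrium. On every other acyclic graph there is an instance in which an obedient scheme improves both makespan and throughput. The smallest example consists of two parallel links followed by a third. For the proof, we construct short disturbances of the equilibrium that are obedient on average over all departure times. A random shift and a random rescaling make them obedient at every departure time.

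As is standard in this model, particles choose their entire route on departure. Theorems~\ref{thm:gate} and~\ref{thm:throughput} use that the inflow continues forever, as it does in~\cite{GKWZ}, whereas the schemes for Theorem~\ref{thm:characterization} return to fastest routes after a finite time. We leave open whether unbounded gains are possible for a finite volume of flow or for the makespan.

\paragraph{Related Work}
Obedience is the single-scenario case of Bayes correlated equilibrium~\cite{BM}. Ashlagi, Monderer, and Tennenholtz~\cite{AMT} introduced the \emph{mediation value} of a game, which compares the best correlated equilibrium with the best Nash equilibrium, and studied it for atomic congestion games. For static non-atomic routing, D\'iaz et al.~\cite{DMRS} showed that a mediator does not help on parallel links. Koessler, Scarsini, and Tomala~\cite{KST} extended this to all non-atomic games with a convex potential. Closely related is the result of Blum, Even-Dar, and Ligett~\cite{BEL} that no-regret play approaches Wardrop equilibrium. Rivera, Scarsini, and Tomala~\cite{RST} studied correlation in a discrete game of departure time choice at a single bottleneck. We are not aware of earlier work on correlated route choice for flows over time in networks.

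The structure of dynamic equilibria is due to Koch and Skutella~\cite{KS}, existence to Cominetti, Correa, and Larr\'e~\cite{CCL}, and uniqueness of arrival times to Olver, Sering, and Vargas Koch~\cite{OSV}. Koch and Skutella showed that the price of anarchy for throughput is unbounded. The skeleton of our network, a path of shrinking capacities with long exits, follows this line of work and the examples of Macko, Larson, and Steskal~\cite{MLS} for Braess's paradox. Known ways of steering dynamic equilibria change the game, by reducing capacities~\cite{BFA} or by charging tolls~\cite{GHS}. Our argument for parallel links is a version of the known monotonicity of a single bottleneck, which fails for routes with several bottlenecks~\cite{Mounce,MS}. Characterizations by graph structure are known for the optimality of full revelation in static routing~\cite{GHKK} and for Braess's paradox in flows over time~\cite{MLS,CDW}.

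\section{Preliminaries}

\paragraph{Flows and Dynamic Equilibria}
A \emph{graph} is a directed acyclic multigraph with a source $s$ and a sink $t$ in which every link lies on an $s$-$t$ path. In a \emph{network}, each link $e$ also has a capacity $\nu_e>0$ and a travel time $\tau_e\ge0$. At every time $\theta\ge0$, particles depart from $s$ at a rate $u(\theta)>0$ that is piecewise constant with finitely many pieces. A \emph{flow} $f$ assigns to each $s$-$t$ path $P$ a measurable departure rate $f_P(\theta)\ge0$ such that $\sum_P f_P=u$.

The network is initially empty. If link $e$ has inflow rate $g_e$, its queue $z_e$ satisfies
\[
z_e'=\begin{cases} g_e-\nu_e&\text{if }z_e>0,\\ \max\{g_e-\nu_e,0\}&\text{if }z_e=0.\end{cases}
\]
A particle entering $e$ at time $\theta$ leaves it at time $T_e(\theta)\coloneqq\theta+z_e(\theta)/\nu_e+\tau_e$ and immediately enters the next link of its path. Processing the nodes in topological order determines all queues from $f$. The functions $T_e$ are continuous and non-decreasing. Their composition along $P$ is the \emph{arrival time} $T_P(\theta)$, which is defined whether or not $P$ is used.

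A flow is a \emph{dynamic equilibrium} if, for almost all $\theta$, every path with $f_P(\theta)>0$ minimizes $T_P(\theta)$. We write $\ell_v(\theta)$ for the earliest time at which a particle departing at time $\theta$ can reach node $v$.

\begin{theorem}[\cite{CCL,OSV}]\label{thm:unique}
Every network has a dynamic equilibrium, and the functions $\ell_v$ are the same for all its dynamic equilibria.
\end{theorem}

For a time horizon $T$, the \emph{throughput} of a flow is the volume that reaches $t$ by time $T$. Its \emph{makespan} is the essential supremum of the arrival times of the particles that depart by time $T$. By Theorem~\ref{thm:unique}, all dynamic equilibria have the same throughput and the same makespan.

\paragraph{Information Design}
A \emph{scheme} is a random flow, jointly measurable in the random outcome and in time. Given the realized flow, a particle departing at time $\theta$ is recommended path $P$ with probability $f_P(\theta)/u(\theta)$. It observes nothing else. The scheme is \emph{obedient} if
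\begin{equation}\label{eq:obedience}
\E\bigl[f_P(\theta)\bigl(T_Q(\theta)-T_P(\theta)\bigr)\bigr]\ge0
\qquad\text{for all paths $P,Q$ and almost all $\theta$.}
\end{equation}
Equivalently, conditional on its being recommended, $P$ minimizes the expected arrival time. The deterministic obedient schemes are exactly the dynamic equilibria.

\section{Structural Results for Networks without Travel Times}\label{sec:gate}

In this section, all travel times are zero and the inflow rate is constant. We call a flow \emph{stationary} if all $f_P$ are constant. By induction along a topological order, each link then has a constant inflow rate $g_e$ from time $0$ on, and $T_e(\theta)=\max\{1,g_e/\nu_e\}\,\theta$. We call $\max\{1,g_e/\nu_e\}$ the \emph{factor} of $e$. Passing through $e$ divides the rate of each path by this factor. The factor of a path is the product of the factors of its links.

\begin{theorem}\label{thm:gate}
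For every $k\ge1$, there is a series-parallel network, the \emph{gate of depth $k$}, with $404k$ links, inflow rate $R=51^k$, and a single last link of capacity $1$, that has the following properties. Let $N$ be its number of paths.
\begin{enumerate}[label=(\roman*)]
\item In the \emph{passive flow} $f_P\equiv R/N$, every path has factor $R$, and the outflow rate is $1$.
\item There is a random stationary flow, the \emph{active flow}, whose outflow rate is always $1$, and there are numbers $\lambda\ge1.07^k$ and $\mu\ge1.1^k\lambda$, such that the shares $p_P\coloneqq f_P/R$ and the factors $\rho_PR$ of the paths satisfy
\begin{equation}\label{eq:gate}
N\,\E[p_P]=1,\qquad N\,\E[p_P\rho_P]=\lambda,\qquad N\,\E[p_P\rho_Q]\ge\lambda,\qquad \E[\rho_Q]=\mu
\end{equation}
for all paths $P$ and $Q$.
\end{enumerate}
\end{theorem}

The passive flow is a dynamic equilibrium, and the active flow is obedient. Compared with the passive flow, the expected arrival time in the active flow grows by the factor $\lambda$ for a particle that has a recommendation. It grows by the much larger factor $\mu$ for a particle that has none, whichever path it takes.

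\begin{lemma}\label{lem:block}
Theorem~\ref{thm:gate} holds for $k=1$.
\end{lemma}

\begin{proof}
Let $q\coloneqq50$, so that $R=q+1$. The network has three stages in series.
\begin{itemize}
\item The first stage consists of $2q$ parallel links of capacity $1/q$.
\item The second stage consists of $2q+1$ parallel \emph{lanes}. A lane is a link of capacity $1/(2q)$ followed by two parallel links of capacity $1/(4q)$, its \emph{counters}.
\item The third stage is one link of capacity $1$.
\end{itemize}
There are $100+303+1=404$ links. The passive flow saturates all of them, which gives (i).

For (ii), we first define a deterministic flow. Call $q$ links of the first stage \emph{fast} and the others \emph{slow}. Call one lane \emph{special} and the others \emph{ordinary}. The flow consists of three classes, each spread evenly over the paths indicated below.
\[
\begin{array}{c|c|cc|cc}
\text{class}&\text{rate}&\text{first stage}&\text{factor}&\text{second stage}&\text{factor}\\\hline
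1&1&\text{fast links}&1&\text{special lane, first counter}&4q\\
2&1/q&\text{slow links}&q&\text{special lane, second counter}&2q+2/q\\
3&q-1/q&\text{slow links}&q&\text{ordinary lanes}&1
\end{array}
\]
We verify the factors. A fast link has inflow rate $1/q$ and a slow link has inflow rate $1$. With $\sigma\coloneqq1/q^2$, the three classes thus leave the first stage at rates $1$, $\sigma$, and $1-\sigma$. No queue forms in an ordinary lane. The first link of the special lane has factor $2q(1+\sigma)$. Its counters have inflow rates $1/(2q(1+\sigma))$ and $\sigma/(2q(1+\sigma))$, so their factors are $2/(1+\sigma)$ and $1$. This confirms the table. The second stage has an outflow rate $\kappa\ge1-\sigma+1/(4q)\ge1$. Hence the last link has factor $\kappa$ and outflow rate $1$.

The active flow is the image of this flow under independent uniformly random permutations of the links of the first stage, of the lanes, and of the counters in each lane. These symmetries act transitively on the paths, so $\E[p_P]=1/N$. On ordered pairs of paths they have six orbits, which we call \emph{types}. The two paths use the same link or different links in the first stage. In the second stage, they use the same counter, different counters of one lane, or different lanes.

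Fix a type. For each path $P'$, average the product of the first two stage factors over all $Q'$ such that $(P',Q')$ has this type. Sum these averages with weights $f_{P'}$, all in the deterministic flow, and call the result the \emph{cost} of the type. By symmetry, $N\,\E[p_P\rho_Q]$ is $\kappa/R^2$ times the cost of the type of $(P,Q)$. For $P=Q$, the cost is
\[
C\coloneqq4q+(2q+2/q)+(q^2-1)=2799.04 .
\]
We show that the other five types cost at least $C$. Note that for any link of the first stage, the average factor of the other $2q-1$ links is at least $q^2/(2q-1)\ge q/2$.
\begin{itemize}
\item \emph{Same link, other counter of the same lane.} Class 3 is unaffected, and classes 1 and 2 exchange their second factors. For both of them, the rate times the first factor is $1$. The cost is exactly $C$.
\item \emph{Other link, same lane (two types).} The second factor is at least $2q$ for class 1. It is at least $1$ for the other classes, whose total rate is $q$. The cost is at least $(q/2)(2q+q)=3750$.
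\item \emph{Other lane (two types).} We count only class 3. Its average first factor is at least $q/2$. The second factors of the special lane average at least $3q$, so the average over the $2q$ other lanes is at least $(5q-1)/(2q)$. The cost is at least $(q-1/q)(5q-1)/4>3111$.
\end{itemize}
Thus the first three conditions in~\eqref{eq:gate} hold with $\lambda\coloneqq\kappa C/R^2\in[1.07\kappa,1.08\kappa]$. Finally, $\E[\rho_Q]$ is the average factor of all paths divided by $R$, that is,
\[
\mu=\frac{\kappa}{R}\cdot\frac{q+1}{2}\cdot\frac{5q+1/q}{2q+1}\ge1.23\kappa\ge1.1\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gate}]
Connect $k$ gates of depth $1$ in series, and multiply the capacities of the $j$-th by $51^{k-j}$. Draw their active flows independently, and let the share of a path be the product of the shares of its $k$ parts. By induction on $j$, the $j$-th copy has inflow rate $51^{k-j+1}$, and this inflow is split according to its own shares. Its factors are therefore as in Lemma~\ref{lem:block}. By independence, each of the four expressions in~\eqref{eq:gate} is the product of the corresponding expressions for the $k$ copies. The passive flow is passive in every copy.
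\end{proof}

The active flow is uniformly distributed on a finite list of flows. If the list is played cyclically, day after day, then the cumulative regret at each departure time against every rule ``replace $P$ by $Q$'' stays bounded. Yet the average arrival times exceed those of the equilibrium by a factor exponential in the number of links. In contrast to static routing~\cite{BEL,KST}, vanishing regret therefore does not imply convergence to equilibrium.

\section{Private Signals for Throughput Maximization}\label{sec:throughput}

In this section, we use gates to prove our main result.

\begin{theorem}\label{thm:throughput}
For every $n\ge2$, there are a network with $O(n\log n)$ links and constant inflow rate and a time horizon $T$ such that
\begin{enumerate}[label=(\roman*)]
\item the dynamic equilibrium has throughput $1$, and no flow has throughput above $n+1$,
\item an obedient scheme with finite support has expected throughput at least $n-1$.
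\end{enumerate}
Conversely, in a network with $m$ links, no scheme exceeds the throughput of the dynamic equilibrium by a factor of more than $m+1$.
\end{theorem}

\paragraph{The Network}
Let $\eps\coloneqq1/(2n^2)$, and let $k=O(\log n)$ be the least integer with $1.1^k\ge2n(n+1)/\eps^3$. Take $R,\lambda,\mu$ from Theorem~\ref{thm:gate} and set
\[
h_i\coloneqq R\,(R/\eps)^{i-1}\quad(1\le i\le n),\qquad T\coloneqq h_n,\qquad u\coloneqq2T+1,\qquad h_0\coloneqq1/u .
\]
The \emph{spine} of the network passes through nodes $s=v_0,v_1,\dots,v_n=t$. For $1\le i\le n$, \emph{level $i$} leads from $v_{i-1}$ to $v_i$. It consists of an \emph{entry link} of capacity $R/h_i$, followed by a gate of depth $k$ whose capacities are divided by $h_i$. All travel times on the spine are zero. There is one further node $w$. For $0\le i<n$, \emph{exit $i$} is a link $(v_i,w)$ with capacity $u$ and travel time $T-h_i$. Finally, the link $(w,t)$ has capacity $1$ and travel time zero. There are $O(nk)=O(n\log n)$ links.

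We say that a particle reaching $v_i$ at time $rh_i$ has \emph{rank} $r$ at $v_i$. Exits never have queues, so via exit $i$ this particle reaches $w$ at time $T+(r-1)h_i$.

In all flows that we construct, every entry link receives flow at a rate of at least its capacity from time $0$ on, and every gate carries its passive or its active flow. Flow then reaches $v_i$ at the constant rate $1/h_i$. A particle that enters level $i$ behind a volume $x$ leaves the entry link at time $xh_i/R$. If it takes path $Q$ through the gate, then
\begin{equation}\label{eq:rank}
\text{its rank at $v_i$ is $x$ if the gate is passive, and $\rho_Qx$ if the gate is active.}
\end{equation}

\begin{lemma}\label{lem:nash}
The dynamic equilibrium has throughput $1$, and no flow has throughput above $n+1$.
\end{lemma}

\begin{proof}
Let all gates be passive. Until time $h_0$, send all flow along the spine. Afterwards, send the rate $x\coloneqq u/(T+1)\ge1$ along the spine and the remaining rate $xT$ through exit $0$. A particle then has the same rank $r$ at $v_1,\dots,v_n$, and the spine takes it to $t$ at time $rT$. The queue on $(w,t)$ starts at time $T$, and a particle reaching $w$ at time $T+\xi$ with $\xi\ge0$ arrives at time $T+xT\xi$.

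If the particle departs at time $\theta\le h_0$, then $r=u\theta\le1$, and exit $i$ yields the arrival time $T-(1-r)h_i\ge rT$. If $\theta>h_0$, then $r=1+x(\theta-h_0)$. Exit $0$ yields $T+xT(\theta-h_0)=rT$, and exit $i\ge1$ yields $T+xT(r-1)h_i\ge rT$. Hence the flow is a dynamic equilibrium, and its throughput is $uh_0=1$.

In any flow, the rate arriving at $v_i$ is at most $1/h_i$. Flow that uses exit $i$ and arrives by time $T$ has entered the exit by time $h_i$. So each of the $n$ exits contributes at most $1$, and so does level $n$.
\end{proof}

\paragraph{The Scheme}
Let $\delta\coloneqq\eps^2/(2n(n+1)\lambda)$. Then $n\delta\le1/2$, and $\delta\mu\ge1/\eps$ by the choice of $k$. The operator draws $J\in\{1,\dots,n+1\}$, where each of the values $1,\dots,n$ has probability $\delta$. The gate of level $J$ is active and all others are passive. In particular, all gates are passive if $J=n+1$. The exits are used as follows.
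\begin{itemize}
\item Exit $0$ receives the rate $u-1$ from time $h_0$ on.
\item For $1\le i<\min\{J,n\}$, exit $i$ receives a $1-\eps$ fraction of the flow whose rank at $v_i$ lies in the \emph{window} $(i\eps,1)$.
\item All other flow stays on the spine. In particular, no exit behind the active gate is used.
\end{itemize}
All splits are made independently of the route taken so far. The operator can compute the resulting routes in advance, so these rules define a random flow. The entry link of level $1$ has capacity $1$, and for $i\ge1$ that of level $i+1$ has capacity $\eps/h_i$. Thus all entry links stay saturated and~\eqref{eq:rank} applies.

Before time $T$, flow reaches $w$ at a rate of at most $\sum_{i\ge1}1/h_i\le1$. After time $T$, the rate is exactly $u-1=2T$. In every realization, a particle that takes exit $i$ with rank $r$ therefore arrives at time
\[
W_i(r)\coloneqq\begin{cases}T-(1-r)h_i&\text{if }r\le1,\\ T+2T(r-1)h_i&\text{if }r\ge1.\end{cases}
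\]

Fix a departure time $\theta$. Let $r_0\ge r_1\ge\dots\ge r_n$ be the ranks of a particle that departs at time $\theta$ and follows the spine when $J=n+1$. By~\eqref{eq:rank},
\begin{gather*}
r_0=u\theta,\qquad r_1=\min\{r_0,\,1+(r_0-1)h_0\},\\
r_{i+1}=r_i-(1-\eps)\,\bigl|[0,r_i]\cap(i\eps,1)\bigr|\qquad(1\le i<n),
\end{gather*}
where $|\cdot|$ denotes length. For $J\le n$, the rank at $v_i$ is still $r_i$ if $i<J$. It is $\rho_Qr_J$ for all $i\ge J$, where $Q$ is the path taken through the active gate.

\begin{lemma}\label{lem:ranks}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item $W_i(r)\ge rT$ for all $1\le i<n$ and $r\ge0$. If $r_0\ge1$, then $W_0(r_0)=(2r_1-1)T$.
\item There is at most one $i\in\{1,\dots,n-1\}$ with $r_i\in(i\eps,1)$.
\item $W_i(r_i)\ge2r_nT$ for all $0\le i<n$.
\item $r_n\ge\eps r_1/(n+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from $1\le h_i\le T$ and from the formula for $r_1$.

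Let $1\le i<n$. If $r_i\le1$, then $r_{i+1}\le(i+1)\eps\le n\eps\le1/4$. All later ranks then lie below their windows, which proves (ii). In this case, also $W_i(r_i)\ge T-h_i\ge T/2\ge2r_nT$. If $r_i\ge1$, then $r_{i+1}\le r_i-3/4$ and $W_i(r_i)\ge(2r_i-1)T\ge2r_nT$. For exit $0$, we have $W_0(r_0)\ge T/2$ if $r_1\le1$, and $W_0(r_0)=(2r_1-1)T$ otherwise. So the estimates for $i=1$ apply to it as well, and (iii) follows.

If $r_n<\eps$, then $r_1=r_n$. Otherwise $r_1\le r_n+n\le(n+1)r_n/\eps$. This proves (iv).
\end{proof}

\begin{lemma}\label{lem:obedient}
The scheme is obedient.
\end{lemma}

\begin{proof}
Consider a particle departing at time $\theta$. There are two kinds of recommendation.

\smallskip\noindent\textbf{Case 1:} \emph{The recommended path uses exit $i$.}
This recommendation has probability zero if $J\le i$. It has the same probability in all realizations with $J>i$, because all gates on the path are then passive. So the posterior probability of $J=i+1$ is at least $\delta$, and given $J=i+1$ the active flow has its prior distribution. By obeying, the particle arrives at time $W_i(r_i)$.

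Any path using an exit $j\le i$ yields the arrival time $W_j(r_j)$. For $j=i$ nothing changes. For $j<i$ we have $r_i<1$, $r_j\ge r_i$, and $h_j\le h_i$, so $W_j(r_j)\ge W_j(r_i)\ge W_i(r_i)$.

Every other path crosses the gate of level $i+1$ on some path $Q$. If $J=i+1$, the particle then has rank $\rho_Qr_{i+1}$ at all later nodes $v_j$ that it visits. By Lemma~\ref{lem:ranks}(i), it arrives no earlier than $\rho_Qr_{i+1}T$, however it continues. By~\eqref{eq:gate}, its expected arrival time is at least
\[
\delta\mu\,r_{i+1}T\ge r_{i+1}T/\eps .
\]
For $i\ge1$, we have $r_{i+1}\ge\eps$, so this is at least $T\ge W_i(r_i)$. For $i=0$, it is at least $2r_1T\ge W_0(r_0)$.

\smallskip\noindent\textbf{Case 2:} \emph{The recommended path follows the spine to $t$.}
Condition also on $J$. If $J=n+1$, all paths along the spine yield the arrival time $r_nT$. If $J\le n$, then by~\eqref{eq:gate} the recommended path yields the expected arrival time $\lambda r_JT$, and no path along the spine does better.

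Now consider a deviation to a path with an exit. If $J=n+1$, it loses at least $r_nT$ by Lemma~\ref{lem:ranks}(iii). If $J\le n$, it gains in expectation at most the whole arrival time $\lambda r_JT\le\lambda r_1T$. Given $J$, the recommended paths through the gates are independent and uniform, and by Lemma~\ref{lem:ranks}(ii) the particle meets at most one window. Hence there is a $c>0$ such that, for every value of $J$, the conditional probability of the recommendation lies in $[\eps c,c]$. The left-hand side of~\eqref{eq:obedience} is therefore at least
\[
ucT\bigl((1-n\delta)\,\eps r_n-n\delta\lambda r_1\bigr)
\ge ucT\,r_1\Bigl(\frac{\eps^2}{2(n+1)}-n\delta\lambda\Bigr)=0,
\]
where we used Lemma~\ref{lem:ranks}(iv).
\end{proof}

The upper bound is a cut-over-time argument in the style of Ford and Fulkerson~\cite{FF}. It does not use obedience.

\begin{lemma}\label{lem:upper}
In a network with $m$ links, the throughput of any flow is at most $m+1$ times that of the dynamic equilibrium.
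\end{lemma}

\begin{proof}
Let $\ell_v$ and $z_e^*$ be the earliest arrival times and the queues of a dynamic equilibrium. The value $\ell_t(0)$ is the length of a shortest path, so every flow has throughput zero if $T<\ell_t(0)$. Otherwise, choose $\theta$ with $\ell_t(\theta)=T$, and let $U$ be the volume that departs by time $\theta$. The equilibrium has throughput at least $U$. Later particles do not reach a node $v$ before time $\ell_v(\theta)$, so $z_e^*(\ell_v(\theta))\le U$ for every link $e=(v,v')$.

In an arbitrary flow, consider a particle that departs after time $\ell_s(\theta)=\theta$ and arrives by time $\ell_t(\theta)$. It enters some link $e=(v,v')$ after time $\ell_v(\theta)$ and leaves it by time $\ell_{v'}(\theta)\le\ell_v(\theta)+\tau_e+U/\nu_e$. It thus leaves $e$ within a fixed interval of length $U/\nu_e$. The volume of such particles is at most $U$ for each link, so the throughput is at most $U+mU$.
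\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:throughput}]
By Lemmas~\ref{lem:nash}, \ref{lem:obedient}, and~\ref{lem:upper}, it remains to bound the throughput of the scheme. Suppose that $J=n+1$. Level $n$ delivers the volume $1$ by time $T$. For $1\le i<n$, exit $i$ carries the volume $(1-\eps)(1-i\eps)\ge1-n\eps$, all of which arrives by time $T$. The total is at least $n-n^2\eps=n-1/2$. Since $\delta\le\eps$, the expected throughput is at least $(1-n\delta)(n-1/2)\ge n-1$.
\end{proof}

\section{Graphs on Which Private Signals Are Useless}\label{sec:characterization}

We call a graph a \emph{bundle} if it consists of a possibly empty path from $s$ to a node $v$, followed by internally disjoint $v$-$t$ paths. Parallel links are a special case.

\begin{theorem}\label{thm:characterization}
For a graph $G$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ is a bundle.
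\item In every network on $G$, every obedient scheme is almost surely a dynamic equilibrium.
\item In every network on $G$ and for every time horizon, the dynamic equilibrium minimizes the expected makespan among obedient schemes.
\item In every network on $G$ and for every time horizon, the dynamic equilibrium maximizes the expected throughput among obedient schemes.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:bundle}
On a bundle, every obedient scheme is almost surely a dynamic equilibrium.
\end{lemma}

\begin{proof}
The flow on the initial path is deterministic. Since $u>0$, the arrival time at $v$ is a piecewise linear function of the departure time with positive slopes. We may therefore index the particles by their arrival times at $v$ and assume that $v=s$.

Consider one of the disjoint paths, with cumulative inflow $X$. If particle $\theta$ enters its link $e$ at time $\ell(\theta)$, it leaves $e$ at time
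\[
\tau_e+\max_{0\le\xi\le\theta}\bigl\{\ell(\xi)+(X(\theta)-X(\xi))/\nu_e\bigr\}.
\]
Composing these formulas shows that the path acts like one link with the smallest capacity and the total travel time of the path. So we may assume that the network consists of parallel links.

Let $f$ be an obedient scheme and $f^*$ a dynamic equilibrium, and mark all quantities of $f^*$ with a star. We can write $z_e'=f_e-\nu_e+\iota_e$ with $\iota_e\ge0$ and $\iota_ez_e=0$. This gives $(z_e-z_e^*)(\iota_e-\iota_e^*)\le0$. Hence $\Phi\coloneqq\sum_e(z_e-z_e^*)^2/(2\nu_e)$ satisfies, almost everywhere,
\[
\Phi'\le\sum_e(f_e-f_e^*)\,T_e-\sum_e(f_e-f_e^*)\,T_e^* .
\]
Multiplying~\eqref{eq:obedience} by $f_Q^*/u$ and summing over $P$ and $Q$ shows that the first sum has non-positive expectation. The second sum is non-negative because $f^*$ uses only fastest links. As $\Phi(0)=0$, we obtain $\E[\Phi(\theta)]=0$ for all $\theta$. By continuity, $T_e=T_e^*$ almost surely. Then~\eqref{eq:obedience} says that only fastest links are used.
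\end{proof}

\paragraph{Two Small Networks}
For the converse, we use two networks. Both contain a \emph{short link} with $(\nu,\tau)=(4,0)$ in parallel with a \emph{long link} with $(\nu,\tau)=(5,1)$. Let $A$ and $B$ be the paths through the short and the long link, respectively.
\begin{itemize}
\item In the \emph{merge network}, these two links lead from $s$ to a node $v$. They are followed by a link $(v,t)$ with $(\nu,\tau)=(8,0)$. The inflow rate is $5$.
\item In the \emph{fork network}, they lead from a node $v$ to $t$. They are preceded by a link $(s,v)$ with $(\nu,\tau)=(5,0)$. A third path $C$ consists of a link $(s,t)$ with $(\nu,\tau)=(1,1)$. The inflow rate is $5$ until time $4$, and $6$ afterwards.
\end{itemize}
We obtain a dynamic equilibrium by using only $A$ until time $4$, when its waiting time has grown to $1$. From then on, the rates are $y=(4,1)$ in the merge network and $y=(4,1,1)$ in the fork network. All our flows agree with this one until time $4$, and we move the origin of time to that moment. Let
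\[
d_P(\theta)\coloneqq T_P(\theta)-\theta-1,\qquad
a(\theta)\coloneqq\int_0^\theta\Bigl(\frac{f_A(\xi)}{4}-1\Bigr)\dd\xi,\qquad
\Delta_{PQ}\coloneqq f_P\,(d_Q-d_P).
\]
Obedience means $\E[\Delta_{PQ}]\ge0$. As long as the short link has a queue, its outflow rate is $4$, and we have
\begin{align}
\text{merge:}\quad&d_A(\theta)=a(\theta)+d_B\bigl(\theta+a(\theta)\bigr),\qquad d_B'=(f_B-4)/8,\label{eq:merge}\\
\text{fork:}\quad&d_A=a,\qquad d_B'=(1-f_C)/5,\qquad d_C'=f_C-1.\label{eq:fork}
\end{align}
Here $d_B$ and $d_C$ start at zero, and a negative derivative is replaced by zero whenever the function is zero. Indeed, in the merge network $d_B(\theta)$ is the waiting time on $(v,t)$ at time $\theta+1$, when this link has inflow rate $4+f_B(\theta)$. In the fork network, $d_B$ and $d_C$ are the waiting times on $(s,v)$ and $(s,t)$. The short link does keep its queue if $|a|$ and all $|d_P|$ stay below $1/2$. This will hold for every flow in our schemes.

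A \emph{disturbance} is a solution of~\eqref{eq:merge} or~\eqref{eq:fork} with piecewise constant rates such that, after some finite time, $f=y$ and all $d_P$ coincide. We allow disturbances of any size, since they can be scaled down: replacing $f(\theta)$ by $f((\theta-b)/\omega)$, with $f=y$ before time $b$, replaces $d_P(\theta)$ by $\omega\,d_P((\theta-b)/\omega)$, and likewise for $a$ and $\Delta_{PQ}$. The next lemma rests on an explicit computation, which is given in Appendix~\ref{app:disturbance}.

\begin{lemma}\label{lem:disturbance}
In each of the two networks, there are two disturbances such that the average $\bar\Delta_{PQ}$ of their functions $\Delta_{PQ}$ has a positive integral for all $P\ne Q$.
\end{lemma}

We now pass from obedience on average to obedience at every departure time.

\begin{lemma}\label{lem:spread}
In each of the two networks, there are a random disturbance and a constant $c>0$ such that, for all $P\ne Q$, we have $\E[\Delta_{PQ}(\theta)]\ge c\,\theta^2(1-\theta)^2$ for $\theta\in(0,1)$ and $\Delta_{PQ}(\theta)=0$ for $\theta\ge1$. Moreover, $|a|$ and all $|d_P|$ stay below $1/2$.
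\end{lemma}

\begin{proof}
Scale the disturbances of Lemma~\ref{lem:disturbance} by a common factor so that both end by time $1$. Choose one of them with a fair coin, and draw $b$ uniformly from $(0,1)$. Start the disturbance at time $b$, scaled by $\omega(b)\coloneqq\gamma b(1-b)$ for a small $\gamma\in(0,1)$. It ends by time $b+\omega(b)<1$, and the functions $a$ and $d_P$ are $O(\gamma)$.

Fix $\theta\in(0,1)$. Since $|\omega'|\le\gamma$, for each $x\in[0,1]$ there is a unique $b=b(x)\in(0,1)$ with $b+x\omega(b)=\theta$. It satisfies $|\omega(\theta)-\omega(b)|\le\gamma\omega(b)$. Substituting $x$ for $b$ gives
\[
\E[\Delta_{PQ}(\theta)]
=\int_0^1\frac{\omega(b(x))^2}{1+x\,\omega'(b(x))}\,\bar\Delta_{PQ}(x)\dd x
=\omega(\theta)^2\Bigl(\int_0^1\bar\Delta_{PQ}(x)\dd x+O(\gamma)\Bigr).
\]
The error term is uniform in $\theta$ because $\bar\Delta_{PQ}$ is bounded. The claim follows for small $\gamma$.
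\end{proof}

The slack in these constraints allows us to mix in two further flows. They violate obedience by a quadratic term and improve the objectives by a linear one.

\begin{lemma}\label{lem:improve}
In each of the two networks, there is an obedient scheme that has, for suitable time horizons, a smaller expected makespan and a larger expected throughput than the dynamic equilibrium. It satisfies $T_P(\theta)\le\theta+2$ for all $P$ and $\theta$.
\end{lemma}

\begin{proof}
Let $0<\eta\le1/12$ and $H\coloneqq1+4\eta/3$. We define two flows $f^+$ and $f^-$ in three steps, and write $\Delta^\circ_{PQ}$ for the average of their functions $\Delta_{PQ}$.

On $[0,1]$, both flows equal $y$, except that $f_A^\pm=4\pm12\eta$ and $f_B^\pm=1\mp12\eta$ on $[1/3,2/3]$. Then $a^-=-a^+$, and $a^+$ rises from $0$ to $\eta$. Further, $d_A=a$ and all other $d_P$ vanish. On $[1/3,2/3]$, each $\Delta^\circ_{PQ}$ is therefore either $0$ or $-12\eta a^+\ge-12\eta^2$. On the rest of $[0,1]$, it is zero.

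On $[1,H]$, the flow $f^+$ has rates $(1,4)$ or $(1,4,1)$. So $a^+$ falls at rate $3/4$ from $\eta$ to $0$, and no new queue forms. The flow $f^-$ uses only $A$, so $d_A^-=a^-$ rises from $-\eta$ at a rate of at most $1/2$. In particular, $a^-\le-a^+$ on $[1,H]$, and $a^-(H)\le-\eta/3$. For $Q\ne A$, we get $2\Delta^\circ_{AQ}\ge-a^+-5a^-\ge0$. The other paths are used only in $f^+$, where they are fastest.

After time $H$, both flows use only fastest paths. The flow $f^+$ continues with $y$. The flow $f^-$ stays on $A$ until $a^-=0$. In the merge network, it then continues with $y$. In the fork network, it first uses the rates $(24/5,0,6/5)$, under which $d_A=d_C$ rises and $d_B$ falls, and it switches to $y$ when they meet.

The scheme plays the random disturbance of Lemma~\ref{lem:spread} with probability $p\coloneqq243\eta^2/c$, and each of $f^+$ and $f^-$ with probability $(1-p)/2$. For small $\eta$ we have $p<1$. Since $\theta^2(1-\theta)^2\ge4/81$ on $[1/3,2/3]$, the scheme is obedient.

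Consider the makespan of the particles that depart by time $H$. It is $H+1$ in the equilibrium. Arrival times are non-decreasing in the departure time, so it is at most $H+1$ in $f^+$ and at most $H+1-\eta/3$ in $f^-$.

Consider next the throughput up to time $H+1$. In $f^+$, in $f^-$, and in the equilibrium, path $A$ delivers flow at rate $4$ throughout, and the other paths deliver exactly the flow that entered them by time $H$. So the throughput of $f^\pm$ exceeds that of the equilibrium by $-4a^\pm(H)$. This is $0$ for $f^+$ and at least $4\eta/3$ for $f^-$.

The random disturbance worsens either objective by at most a constant, and it is played with probability $O(\eta^2)$. For small $\eta$, both expectations therefore improve strictly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characterization}]
Lemma~\ref{lem:bundle} shows that (i) implies (ii), and by Theorem~\ref{thm:unique}, (ii) implies (iii) and (iv). Now suppose that $G$ is not a bundle. We claim that it contains a subdivision of the merge or the fork network, possibly preceded by a path from $s$.

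If a node $v\ne t$ has two incoming links, take two $s$-$v$ paths ending in these links. After their last common node before $v$, they are internally disjoint. Add a path from $s$ to that node and a path from $v$ to $t$. Since $G$ is acyclic, this gives the merge network.

Otherwise, $G-t$ is an out-tree. As $G$ is not a bundle, at least two nodes have more than one outgoing link. Let $s'$ be the first such node, and let $v$ be another one. Take the path from $s$ through $s'$ to $v$, two $v$-$t$ paths with different first links, and an $s'$-$t$ path that leaves $s'$ by a new link. This gives the fork network.

In each subdivided link, give the original parameters to one link. Give all remaining links of the subgraph capacity $10$ and travel time zero, so that they never delay any flow. Give the links outside the subgraph capacity $1$ and travel time $3$. Paths using these links are slower than all paths of the subgraph, both in the equilibrium and in the scheme of Lemma~\ref{lem:improve}. So the former remains an equilibrium and the latter remains obedient. Hence (iii) and (iv) both fail.
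\end{proof}

\appendix
\section*{Appendix}
\section{Proof of Lemma~\ref{lem:disturbance}}\label{app:disturbance}

\begin{proof}
For a disturbance, let $D_{PQ}\coloneqq\int\Delta_{PQ}\dd\theta/y_P$. We need two disturbances whose values $D_{PQ}$ have a positive sum for all $P\ne Q$.

We first show that for any real numbers $(c_P)$, there is a disturbance for which all $D_{PQ}$ are arbitrarily close to $c_Q-c_P$. In the merge network, the rates $(5,0)$ and $(3,2)$ raise and lower $d_A$ while keeping $d_B=0$. In the fork network, the rates $(5,0,1)$ and $(3,2,1)$ raise and lower $d_A$ and keep $d_B$ and $d_C$ fixed. The rates $(4,0,2)$ and $(4,2,0)$ raise and lower $d_C-d_B$ at speed at least $1/5$ and keep $d_A$ fixed. Within time $O(\eps)$, we can thus reach a state with $d_Q-d_P=\eps(c_Q-c_P)$ for all $P,Q$. The rates $y$ preserve this state. We hold it for time $1/\eps$ and then equalize the $d_P$ within time $O(\eps)$. This gives $D_{PQ}=c_Q-c_P+O(\eps^2)$.

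It therefore suffices to find one disturbance and numbers $(c_P)$ such that
\begin{equation}\label{eq:potential}
D_{PQ}+c_Q-c_P>0\qquad\text{for all }P\ne Q.
\end{equation}

\noindent\textbf{The merge network.}
Use the rates $(5,0)$ on $[0,4]$ and $(0,5)$ on $[4,5]$. Then $a(\theta)=\theta/4$ on $[0,4]$ and $a(\theta)=5-\theta$ on $[4,5]$. Further, $d_B(\theta)=\max\{\theta-4,0\}/8$ on $[0,5]$. By~\eqref{eq:merge},
\[
d_A(\theta)-d_B(\theta)=\begin{cases}
\theta/4+\max\{5\theta/4-4,\,0\}/8&\text{if }0\le\theta\le4,\\
\frac98(5-\theta)&\text{if }4\le\theta\le5,\\
0&\text{if }\theta\ge5.
\end{cases}
\]
Hence $D_{AB}=-\frac54\bigl(2+\frac1{20}\bigr)=-\frac{41}{16}$ and $D_{BA}=5\cdot\frac9{16}=\frac{45}{16}$. So~\eqref{eq:potential} holds with $c_B-c_A=\frac{43}{16}$.

\smallskip\noindent\textbf{The fork network.}
For a large $L$, use the following four phases. Afterwards, equalize the $d_P$ within time $O(1)$, as above.
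\[
\begin{array}{c|c|c|c}
\text{phase}&\text{rates}&\text{duration}&(d_A,d_B,d_C)\text{ at the end}\\\hline
1&(3,2,1)&4L&(-L,\,0,\,0)\\
2&(4,0,2)&1&(-L,\,0,\,1)\\
3&(4,2,0)&2&(-L,\,2/5,\,0)\\
4&(5,0,1)&4L&(0,\,2/5,\,0)
\end{array}
\]
Let $I_{PQ}\coloneqq\int(f_P/y_P-1)\,d_Q\dd\theta$ and $I_Q\coloneqq\int d_Q\dd\theta$, with both integrals taken over the duration of the disturbance. Then $D_{PQ}=I_{PQ}-I_{PP}+I_Q-I_P$. The contributions of phases 1 and 4 to $I_{PA}$ cancel. With rows and columns in the order $A,B,C$, we obtain
\[
(I_{PQ})=L\begin{pmatrix}0&2/5&0\\-1&-8/5&0\\1&0&0\end{pmatrix}+O(1).
\]
Choose $c_A\coloneqq-I_A$, $c_B\coloneqq L/5-I_B$, and $c_C\coloneqq L/10-I_C$. Then
\[
(D_{PQ}+c_Q-c_P)=\frac L{10}\begin{pmatrix}0&6&1\\4&0&15\\9&1&0\end{pmatrix}+O(1),
\]
and~\eqref{eq:potential} holds for large $L$.
\end{proof}

\end{document}
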